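\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}

\title{\bf Open orbits of local isometries on a compact analytic Lorentzian manifold of dimension $3$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
A theorem of S.~Dumitrescu says that a compact connected real analytic Lorentzian $3$-manifold is locally homogeneous as soon as its pseudo-group of local isometries has a nonempty open orbit. We deduce it from one application of Stokes' formula, to vector fields with a simple pole, followed by linear algebra. An explicit example shows that compactness cannot be dropped.

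\section{Introduction}

Two points of a pseudo-Riemannian manifold lie in the same {\it orbit} if an isometry between neighbourhoods of these points carries one to the other. The metric is {\it locally homogeneous} if there is only one orbit. By M.~Gromov's theorem~\cite{Gr}, which holds for all rigid geometric structures of algebraic type, a dense orbit is open. In applications, such as the classification of contact Anosov flows with smooth distributions~\cite{BFL}, one then has to show that this orbit is the whole manifold. This can fail, even for analytic affine connections on surfaces~\cite{DG}. For Lorentzian metrics in dimension $3$, S.~Dumitrescu~\cite{Du} obtained the following result, of which we give a new proof.

\begin{theorem}\label{main}
Let $(M,g)$ be a compact connected real analytic Lorentzian manifold of dimension $3$. If the pseudo-group of local isometries of $g$ has a nonempty open orbit, then this orbit is $M$.
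\end{theorem}

The proof in~\cite{Du} first shows that, in a counterexample, the Killing algebra has dimension $3$ and fails to be transitive along a surface $S$. Most of the work comes afterwards, and depends on the isotropy along $S$. Unipotent isotropy is excluded by identifying the connection induced on $S$ and proving a completeness theorem for it. Semisimple isotropy is excluded by constructing an isotropic analytic vector field and studying its jets. Dumitrescu and K.~Melnick~\cite{DM} later proposed a simpler, purely local treatment of these two cases, and a second one using Cartan connections; we return to their statement below. For smooth metrics, C.~Frances~\cite{Fr} proved local homogeneity when the Killing algebra has dimension at least $4$ on a dense open set.

We keep the first reduction of~\cite{Du}, which is proved again in Section~\ref{orbits}, and replace everything after it. Let $v$ be the determinant of a basis of Killing fields. The vector field $W=\grad\log|v|$ is invariant and has a simple pole along $S$. Stokes' formula gives $g(AW,W)=0$ for {\it every} invariant analytic field of endomorphisms $A$, because the fluxes on the two sides of $S$ cancel. It follows that these fields form a space of dimension at most $3$, and this leaves room only for a locally homogeneous metric. The type of the isotropy, the structure of the Killing algebra and the geometry of $S$ play no role. Nor do we need normal forms or results on orbits of algebraic groups.

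The fact that a constant divergence vanishes on a compact manifold is classical. It is the reason why Lie groups with a cocompact lattice are unimodular (see~\cite{Mi}), and it is used in~\cite[\S 3.2]{Du} for a vector field without poles. The new steps here are Proposition~\ref{stokes}, where poles are allowed, and Lemma~\ref{flag}.

Theorem~1 of~\cite{DM} asserts the conclusion of Theorem~\ref{main} on connected open subsets of $\RR^3$, with no compactness assumption. The next example contradicts that assertion, and shows that any proof of Theorem~\ref{main} must contain a global step. It is not used in our proof.

\begin{proposition}\label{example}
On $\{(u,x,r)\in\RR^3 : x>0\}$, the analytic Lorentzian metric
$$h=\frac{dx^2+2\,du\,dr}{x^2}-\frac{u^2\,du^2}{x^6}$$
is locally homogeneous on $\{u>0\}$, but not near any point of $\{u=0\}$.
\end{proposition}

For $u\neq0$ this is locally the Schr\"odinger space-time with dynamical exponent $3$. M.~Blau, J.~Hartong and B.~Rollier~\cite[(3.31)]{BHR} wrote down an analytic extension of the same kind while studying geodesic completeness. We do not know of an earlier mention of the conflict with~\cite{DM}.

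\begin{proof}
Write $h=x^{-2}q-\theta^2$, with $q=dx^2+2\,du\,dr$ and $\theta=ux^{-3}du$, and put
$$K_1=\partial_r,\qquad K_2=3u\,\partial_u+2x\,\partial_x+r\,\partial_r,\qquad
K_3=u^2\partial_u+ux\,\partial_x-\tfrac12x^2\partial_r .$$
The Lie derivatives along these fields multiply both $q$ and $x^2$ by $0$, $4$ and $2u$ respectively, and they annihilate $\theta$. So the $K_i$ are Killing fields. Their determinant is $u^2x$, which gives the first assertion.

The metric $h_0=x^2h=q+H\,du^2$, where $H=-u^2x^{-4}$, satisfies $\Ric(h_0)=-\frac12H_{xx}\,du^2$, $\nabla dx=\frac12H_x\,du^2$, $\Delta x=0$ and $|dx|^2=1$. The formula for a conformal change gives
$$\Ric(h)=\Ric(h_0)+x^{-1}\nabla dx-2x^{-2}h_0=-2h+12\,\theta^2 .$$
Thus the tensor $\Ric(h)+2h$, which every local isometry preserves, vanishes exactly on $\{u=0\}$.
\end{proof}

\section{Orbits of the local Killing fields}\label{orbits}

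From now on $(M,g)$ satisfies the hypotheses of Theorem~\ref{main}. We write $\nabla$ for the Levi-Civita connection and $R$ for the curvature tensor. We use three classical facts on analytic pseudo-Riemannian manifolds, valid in every dimension and signature.

\begin{enumerate}
\item[(a)] Killing fields are analytic. If the manifold is connected and simply connected, every germ of a Killing field extends uniquely to a global one~\cite{No,Am}.
\item[(b)] If the metric is locally homogeneous, the local Killing fields span every tangent space (\cite{Si,Gr}; see also~\cite[\S3]{Pe}).
\item[(c)] A linear isometry between two tangent spaces which preserves $\nabla^jR$ for all $j\geq0$ is the differential of a local isometry~\cite[Ch.~VI, \S7]{KN}.
\end{enumerate}

Let $S$ be the set of points of $M$ where the germs of Killing fields do not span the tangent space. Fact (b), applied to the open orbit, gives $S\neq M$. Let $\cG$ be the Lie algebra of Killing fields of the universal cover $\tilde M$, and let $\cG(p)\subset T_p\tilde M$ be the space of their values at $p$. By (a), the preimage of $S$ is $\tilde S=\{p:\dim\cG(p)<3\}$. This is a proper analytic subset, so $S$ is compact and has empty interior.

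If $S$ is empty, all orbits are open and the theorem follows by connectedness. {\it We therefore suppose that $S$ is not empty, and look for a contradiction.}

The definition of $S$ is local, so we are free to replace $M$ by a connected finite cover. In particular we take $M$ oriented, with Lorentzian volume form $\vol$. A tensor field is called {\it invariant} if its Lie derivative along every local Killing field is zero. An invariant function on a connected open subset of $M\setminus S$ is constant.

The next lemma, the function $v$ below and the smoothness of $S$ come from~\cite[2.1 and 3.1--3.3]{Du}.

\begin{lemma}\label{dimension}
The algebra $\cG$ has dimension $3$, and $\dim\cG(p)=2$ for all $p\in\tilde S$.
\end{lemma}

\begin{proof}
Let $p\in\tilde S$, and let $\cI\subset\cG$ be the subalgebra of fields vanishing at $p$. In exponential coordinates at $p$ these fields are linear, so $\cI\subset\mathfrak{so}(2,1)\simeq\mathfrak{sl}(2,\RR)$.

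Suppose that $\dim\cI\geq2$. Then $\cI$ contains a Borel subalgebra. In a finite-dimensional representation of $\mathfrak{sl}(2,\RR)$, a nonzero vector killed by a Borel subalgebra is a highest weight vector of weight $0$, so the whole algebra kills it. Applying this to each homogeneous term of the Taylor series of $g$, we get $\cI=\mathfrak{so}(2,1)$ by analyticity and (a). The proper subspace $\cG(p)$ is stable under $\cI$, hence zero. So $\cG=\cI$ is tangent to the level sets of $\xi\mapsto g_p(\xi,\xi)$, and $\tilde S$ contains a neighbourhood of $p$. This is impossible.

Hence $3\leq\dim\cG=\dim\cI+\dim\cG(p)\leq1+2$, and equality holds throughout.
\end{proof}

\subsection{The determinant of the Killing fields}

Choose a basis $K_1,K_2,K_3$ of $\cG$ and put $v=\vol(K_1,K_2,K_3)$. This is an analytic function on $\tilde M$ whose zero set is $\tilde S$. Since Killing fields preserve $\vol$,
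\begin{equation}\label{character}
K\cdot v=\tr(\ad K)\,v\qquad\text{for all }K\in\cG .
\end{equation}
Deck transformations act linearly on $\cG$, so they multiply $v$ by nonzero constants. Therefore the form and the vector field
$$\omega=\frac{dv}{v},\qquad W=\frac{\grad v}{v}$$
descend to $M\setminus S$, where $\omega=g(W,\cdot)$. They are invariant, because $L_K\omega=d(\omega(K))=0$ by~(\ref{character}).

\begin{lemma}\label{pole}
i) Every invariant vector field $Y$ on $M\setminus S$ satisfies $\dv Y=\omega(Y)$.

ii) After passing to a cover of degree at most $2$, there is a smooth function $w:M\to\RR$ with $S=w^{-1}(0)$ and $dw\neq0$ along $S$. Near each point of $S$,
\begin{equation}\label{log}
\omega=k\,\frac{dw}{w}+\beta ,
\end{equation}
where $k\geq1$ is an integer and the form $\beta$ is smooth across $S$. In particular, $wW$ extends to a smooth vector field on $M$ with no zero on $S$.
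\end{lemma}

\begin{proof}
i) The lift of $Y$ commutes with the $K_i$, so $Y\cdot v=(L_Y\vol)(K_1,K_2,K_3)=(\dv Y)\,v$.

ii) Let $p\in\tilde S$. By Lemma~\ref{dimension}, two elements of $\cG$ are independent at $p$. Let $\phi^s,\psi^t$ be their local flows, and let $\gamma$ be an analytic arc transverse to $\cG(p)$ at $\gamma(0)=p$. In the chart $(s,t,z)\mapsto\phi^s\psi^t(\gamma(z))$, equation~(\ref{character}) gives $v=e^{as+bt}\,v(\gamma(z))$ with $a,b$ constant. The analytic function $v\circ\gamma$ vanishes at $0$, and not identically since $v\not\equiv0$. Hence near $p$ the function $v$ is $z^k$ times a nonvanishing function, for some $k\geq1$. So $S$ is a smooth surface with local equation $z=0$.

The quotients of the local equations of $S$ define a real line bundle on $M$, with a section that vanishes exactly on $S$, and transversally. On a cover of degree at most $2$ this bundle is trivial, and the section becomes the function $w$. Locally $w/z$ is smooth and nonvanishing, which gives~(\ref{log}).
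\end{proof}

\section{Invariant fields of endomorphisms}

Let $\cA$ be the real algebra of invariant analytic fields of endomorphisms of $TM$, {\it defined on all of $M$}. It contains the identity $I$ and the Ricci endomorphism, and it is stable under taking the $g$-adjoint $A\mapsto A^*$.

\begin{proposition}\label{stokes}
For every $A\in\cA$, we have $g(AW,W)=0$ on $M\setminus S$.
\end{proposition}

\begin{proof}
The function $g(AW,W)$ is invariant, so it equals a constant $c$ on some nonempty open set. By analyticity, the identity $g(A\grad v,\grad v)=c\,v^2$ then holds on all of $\tilde M$. By Lemma~\ref{pole}, the invariant field $Y=AW$ therefore satisfies
$$\dv Y=\omega(Y)=c\qquad\text{on all of }M\setminus S .$$
The field $wY$ is smooth on $M$. Evaluating~(\ref{log}) on it gives
$$k\,dw(Y)=c\,w-\beta(wY).$$
So the function $dw(Y)$ extends smoothly across $S$, although $Y$ may have a pole there.

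Since $M$ is compact, for small $\delta>0$ we can identify $\{|w|<\delta\}$ with $S\times(-\delta,\delta)$, the second coordinate being $w$. On this set $\vol=dw\wedge\sigma_w$, where $(\sigma_t)$ is a smooth family of area forms on $S$. The flux of $Y$ through the level $\{w=t\}$, oriented by $\sigma_t$, is
$$F(t)=\int_{S\times\{t\}}dw(Y)\,\sigma_t ,$$
and it extends continuously to $t=0$. By Stokes' formula,
$$c\int_{\{|w|\geq\varepsilon\}}\vol=F(-\varepsilon)-F(\varepsilon).$$
Letting $\varepsilon\to0$, we obtain $c\int_M\vol=0$, so $c=0$.
\end{proof}

This is the only step that needs compactness. For the metric of Proposition~\ref{example}, one finds $v=u^2/x^2$ and $h(W,W)=4$.

\subsection{The invariant flag}

Fix $p\in S$, and let $U$ be one of the two sides of $S$ in a small ball around $p$. Then $U$ is connected, $p\in\overline U$, and $W$ has no zero on $U$ by Lemma~\ref{pole}.

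Let $A\in\cA$. Proposition~\ref{stokes}, applied to $I$, $A$ and $A^*A$, says that $W$ and $AW$ are isotropic and orthogonal. In Lorentzian signature this forces $AW\in\RR W$ on $U$. The same holds for $A^*$, so $A$ also preserves $W^\perp$. Thus $\cA$ preserves the flag
$$0\subset\RR W\subset W^\perp\subset TU .$$
On the three successive quotients, $A$ acts by scalars. These are invariant functions on $U$, hence constants. They define a homomorphism of algebras
$$D:\cA\to\RR\times\RR\times\RR .$$
The metric pairs $\RR W$ with $TU/W^\perp$, and $W^\perp/\RR W$ with itself. So $D(A^*)$ is $D(A)$ read in reverse order.

\begin{lemma}\label{flag}
The homomorphism $D$ is injective. In particular, $\dim\cA\leq3$.
\end{lemma}

\begin{proof}
We first show that {\it if $B\in\cA$ kills $W^\perp$ and has image in $\RR W$ over $U$, then $B=0$.} Indeed, on $U$ we have $B=\kappa\,g(W,\cdot)\,W$, where the function $\kappa$ is invariant, hence constant. By continuity, the identity
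$$w^2B=\kappa\,g(wW,\cdot)\,wW$$
holds at $p$. There $w=0$ and $wW\neq0$, so $\kappa=0$. Thus $B$ vanishes on $U$, and on $M$ by analyticity.

Now suppose that $D(A)=0$. Then $A$ and $A^*$ each send every space of the flag into the preceding one. The first paragraph applies to $A^*A$ and gives $A^*A=0$. So over $U$ the image of $A$ is isotropic. It lies in $W^\perp$, hence in $\RR W$. In the same way the image of $A^*$ lies in $\RR W$, which means that $A$ kills $W^\perp$. The first paragraph now gives $A=0$.
\end{proof}

\subsection{Ricci curvature}

We finish the proof of Theorem~\ref{main} by showing that $g$ is locally homogeneous. By (b), this contradicts the assumption that $S$ is not empty.

The Ricci endomorphism $\rho\in\cA$ is self-adjoint, so $D(\rho)=(\lambda,\mu,\lambda)$ for some real numbers $\lambda,\mu$. If $\lambda=\mu$, Lemma~\ref{flag} gives $\rho=\lambda I$. In dimension $3$ this means that $g$ has constant sectional curvature, so it is locally homogeneous.

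If $\lambda\neq\mu$, put $P=(\rho-\lambda I)/(\mu-\lambda)$. Then $D(P)=(0,1,0)$, and Lemma~\ref{flag} gives $P^2=P$. Since $P^*=P$ and $\tr P=1$, the field $P$ is the orthogonal projection onto a nondegenerate line field on $M$. After passing to a cover of degree at most $2$, to which Lemma~\ref{flag} applies equally, this line field is spanned by an analytic vector field $X$ with $g(X,X)=\pm1$. The field $X$ is invariant because $P$ is.

Define $J\in\cA$ by $g(J\xi,\eta)=\vol(X,\xi,\eta)$. It is skew-adjoint and nonzero, so $I,P,J$ are linearly independent. By Lemma~\ref{flag} they form a basis of $\cA$. But the endomorphism $\nabla X:\xi\mapsto\nabla_\xi X$ also belongs to $\cA$. Hence
\begin{equation}\label{closed}
\nabla X=a_1I+a_2P+a_3J\qquad\text{on }M,\text{ with }a_1,a_2,a_3\text{ constant.}
\end{equation}

The rest is a standard argument, in the spirit of Ambrose and Singer~\cite{AS}. Let $\cT$ be the set of tensor fields obtained from $g$, $g^{-1}$, $\vol$ and $X$ by tensor products, permutations of indices, contractions and linear combinations with constant coefficients. It contains $I$, $P$ and $J$. Since $g$ and $\vol$ are parallel, (\ref{closed}) shows that $\cT$ is stable under $\nabla$. It contains $\rho=\lambda I+(\mu-\lambda)P$, and therefore $R$, which in dimension $3$ is obtained from $\rho$ and $g$ by these operations. So $\nabla^jR\in\cT$ for all $j\geq0$.

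Given any two points $m,m'\in M$, choose an orientation-preserving linear isometry $T_mM\to T_{m'}M$ sending $X(m)$ to $X(m')$. It preserves every element of $\cT$, in particular every $\nabla^jR$. By (c), it is the differential of a local isometry sending $m$ to $m'$. Thus $g$ is locally homogeneous, and Theorem~\ref{main} is proved.\hfill$\Box$

{\small
\noindent Keywords: Lorentzian manifolds, local homogeneity, local Killing fields.

\noindent Mathematics Subject Classification: 53B30, 53C30, 53C50.
}

\end{document}
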